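\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\cone}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\title{Very free rational curves do not characterize $\p^3$\\ among complete varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By Mori's theorem, a smooth uniruled projective variety is a projective space
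if its tangent bundle is ample on all rational curves through a general point.
We show that this is false for smooth complete varieties, already in dimension $3$.
We construct smooth compactifications of $\A^3$, with arbitrarily large third Betti number,
whose tangent bundle is ample on every curve that meets $\A^3$.
The characterizations of projective space by Cho--Miyaoka--Shepherd-Barron
and by Fulger--Murayama also fail for complete threefolds.
\end{abstract}


\section{Introduction}\label{introduction}

Let $X$ be a smooth complete uniruled variety of dimension $n$, and let $x\in X$ be a general point.
If $X$ is projective, then each of the following conditions implies that $X\cong\p^n$.
\begin{enumerate}
\item[(a)] Every rational curve through $x$ is very free, i.e., $f^*T_X$ is ample for every
nonconstant $f:\p^1\to X$ whose image contains $x$ (Mori \cite{mori}; see \cite[V.3.2]{kollar}).
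\item[(b)] Every rational curve $C$ through $x$ satisfies $-K_X\cdot C\geq n+1$
(Cho, Miyaoka and Shepherd-Barron \cite{cmsb}).
\item[(c)] The Seshadri constant of $T_X$ at $x$ is positive (Fulger and Murayama \cite{fm}).
\end{enumerate}
None of these conditions refers to a polarization, so one may ask whether projectivity is needed.
We show that it is needed in all three cases.

\begin{thm}\label{main}
There is a smooth complete threefold $X$ of Picard number $13$, containing $\A^3$ as an open subset,
with the following property. If $C$ is a smooth projective curve and $f:C\to X$ is a nonconstant
morphism whose image meets $\A^3$, then $f^*T_X$ is ample.
\end{thm}

The proof gives a uniform lower bound for the slopes of $f^*T_X$ (Theorem~\ref{slopes}),
and $X$ satisfies (a), (b) and (c) at every point of $\A^3$.
Moreover, on the closure of every affine line, $T_X$ splits as
$\cO(2)\oplus\cO(1)^{\oplus 2}$, exactly as it does for $\p^3$ (Corollary~\ref{lines}).
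The dimension is the smallest possible, because smooth complete surfaces are projective.

Once projectivity is dropped, condition (a) does not even bound the topology.

\begin{thm}\label{many}
For every smooth projective curve $B$ there is a smooth complete threefold $X_B\supset\A^3$
that has the ampleness property of Theorem~\ref{main}, and for which
$H^3(X_B,\Q)\cong H^1(B,\Q)(-1)$ as Hodge structures.
\end{thm}

Mori's method underlies many characterizations of $\p^n$.
Andreatta and Wi\'sniewski used it in \cite{aw} to treat varieties whose tangent bundle contains an
ample locally free subsheaf. Araujo reproved their theorem in \cite{araujo}, by showing that a minimal
family of rational curves with linear variety of tangent directions consists of lines in the fibers
of a projective bundle over an open set.
These arguments start from a \emph{proper} family of rational curves through a general point.

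Some of the theory is known to hold without projectivity.
McKernan proved the existence of rational curves through the points of a $K$-negative curve
on a proper algebraic space \cite{mckernan}.
Villalobos-Paz proved that a smooth Moishezon space is projective if it has a line bundle
of positive degree on every curve \cite{vp}. So the restriction to curves meeting $\A^3$ cannot be
removed from Theorem~\ref{main}.
The closest earlier work that we know is by Fu and Hwang \cite[Example 1]{fh}. They observed that
Oda's nonprojective toric threefold \cite[Section 2.3]{oda} has no covering family of rational curves
that is proper at a general point. However, that threefold is covered by curves with normal bundle
$\cO(1)\oplus\cO$, and so it satisfies none of the conditions above.

Our construction has two steps.
First we build a toric compactification $Y$ of $\A^3$ from a variant of Oda's cyclic fan.
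The constant vector fields vanish along all but three of its boundary divisors.
On each of these three divisors one coordinate of $\A^3$ stays finite, and its level sets contain
rational curves that are not very free.
In the second step we cut out the three divisors and glue them back by the birational map
$x_3\mapsto x_3+x_2/x_1$ and its cyclic permutations.
This regluing is modeled on the deformations of toric varieties studied by Ilten and Vollmert \cite{iv},
but we verify its properties directly.
The construction is special to dimension $3$. We do not know whether (a) or (c) characterizes $\p^n$
among smooth complete varieties when $n\geq 4$.

All varieties are defined over $\C$.
Section~\ref{section:fan} describes $Y$, and section~\ref{section:gluing} carries out the regluing.
The two theorems are proved in section~\ref{section:proof}.

\medskip

\noindent{\it Notation. }
The coordinates of $\A^3$ are $x_1,x_2,x_3$, and $\partial_i=\partial/\partial x_i$.
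Indices are taken modulo $3$.
We refer to \cite{oda} for toric varieties, but we label cones by \emph{pole orders}.
Thus the chart $U_\tau$ of a cone $\tau\subset\R^3$ is the spectrum of the ring spanned by the monomials
$x^m$ such that $m\cdot P\leq 0$ for all $P\in\tau$.
If $\rho=(a,b,c)$ is the primitive generator of a ray, then $x_1,x_2,x_3$ have poles of orders $a,b,c$
along the corresponding divisor $D_\rho$.
We write $\cone{\rho_1,\dots,\rho_k}$ for the cone generated by $\rho_1,\dots,\rho_k$.
For a vector bundle $E$ on a smooth projective curve, $\mu_{\min}(E)$ is the smallest slope of a
nonzero quotient bundle. The Seshadri constant in (c) is the infimum of
$\mu_{\min}(f^*T_X)/\mult_xC$ over all integral curves $C$ through $x$, where $f$ is the
normalization of $C$.


\section{A toric threefold with cyclic symmetry}\label{section:fan}

Set $u=(1,1,1)$, and consider the following primitive vectors in $\Z^3$.
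\[
\begin{array}{c|ccccc}
i & n_i & v_i & s_i & r_i & w_i\\ \hline
1 & (-1,0,0) & (1,2,0) & (1,2,1) & (1,2,2) & (1,3,2)\\
2 & (0,-1,0) & (0,1,2) & (1,1,2) & (2,1,2) & (2,1,3)\\
3 & (0,0,-1) & (2,0,1) & (2,1,1) & (2,2,1) & (3,2,1)
\end{array}
\]
The cyclic permutation $(a,b,c)\mapsto(c,a,b)$ raises each index by one. We have the relations
\begin{equation}\label{relations}
\begin{aligned}
3u&=v_1+v_2+v_3, &\qquad 3s_i&=2v_i+v_{i+1}+u,\\
2r_i&=s_i+v_{i+1}+u, & w_i&=v_i+v_{i+1}.
\end{aligned}
\end{equation}

\begin{defn}
Let $\Sigma_0$ consist of the eight cones $\cone{\rho_1,\rho_2,\rho_3}$ with $\rho_i\in\{n_i,v_i\}$,
together with their faces.
Let $\Sigma$ be obtained from $\Sigma_0$ by star subdivision, first at $u$, then at the $s_i$,
then at the $r_i$, and finally at the $w_i$.
\end{defn}

\begin{prop}\label{fan}
$\Sigma$ is a smooth complete fan, and it is invariant under cyclic permutation of the coordinates.
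\end{prop}

\begin{proof}
We claim that every $(p_1,p_2,p_3)\in\R^3$ has a unique expression
$\sum(\alpha_iv_i+\beta_in_i)$ with $\alpha_i,\beta_i\geq0$ and $\alpha_i\beta_i=0$.
The equations are $p_i=\alpha_i+2\alpha_{i-1}-\beta_i$. Under the sign conditions they amount to
\[
\alpha_i=\max(p_i-2\alpha_{i-1},\,0),\qquad i=1,2,3.
\]
So the solutions correspond to the fixed points of a composition of three continuous
nonincreasing functions $\R\to\R$. This composition is continuous and nonincreasing, so it has
exactly one fixed point. This proves the claim, and shows that $\Sigma_0$ is a complete simplicial fan.

The cone $\cone{v_1,v_2,v_3}$ has multiplicity $9$, and the other seven maximal cones of $\Sigma_0$
are smooth. The multiplicities after each subdivision can be read from \eqref{relations}.
Subdividing at $u$ gives three cones $\cone{v_i,v_{i+1},u}$ of multiplicity $3$.
Subdividing such a cone at $s_i$ gives two smooth cones and the cone $\cone{s_i,v_{i+1},u}$,
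of multiplicity $2$. Subdividing the latter at $r_i$ gives three smooth cones.
The last step blows up three disjoint invariant curves on a smooth variety.
Each step respects the cyclic symmetry.
\end{proof}

Let $Y$ be the toric variety of $\Sigma$. The chart of $\cone{n_1,n_2,n_3}$ is $\A^3$.
Its complement consists of the three divisors $D_{v_i}$, which are pairwise disjoint,
and the ten divisors corresponding to $u$, $s_i$, $r_i$ and $w_i$.
All coordinates of these ten vectors lie between $1$ and $3$.

We shall need the structure of $\Sigma$ near $v_1$. Set
\[
\lambda(a,b,c)=b-a-c.
\]
This linear form gives the pole order of the monomial $x_2/(x_1x_3)$, and $\lambda(v_1)=1$.
The rays adjacent to $v_1$ are listed in cyclic order in the following table.
\begin{equation}\label{link}
\begin{array}{c|rrrrrrrr}
 & n_2 & n_3 & w_1 & s_1 & u & r_3 & s_3 & w_3\\ \hline
\lambda & -1 & 1 & 0 & 0 & -1 & -1 & -2 & -2\\
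a & 0 & 0 & 1 & 1 & 1 & 2 & 2 & 3\\
3a-b & 1 & 0 & 0 & 1 & 2 & 4 & 5 & 7
\end{array}
\end{equation}
The \emph{link} of $v_1$ consists of the cones generated by two cyclically consecutive rays of this list,
and their faces.
The rays adjacent to $s_1$ are $v_1,w_1,v_2,r_1,u$. On them $\lambda$ takes the values $1,0,-1,-1,-1$.

Let $\Omega$ be the union of the relative interiors of the cones of $\Sigma$ that contain $v_1$, and set
\[
\Delta=\{\beta s_1+\gamma w_1\mid \beta>0,\ \gamma\geq0\}.
\]
Note that $\lambda$ vanishes on $\Delta$. The next lemma says that, in the half-space $\lambda\geq0$,
membership in $\Omega\cup\Delta$ does not depend on the third coordinate.
This is what will allow us to change $x_3$ near $D_{v_1}$.

\begin{lemma}\label{cylinder}
Let $P=(a,b,c)$ satisfy $\lambda(P)\geq0$. Then $P\in\Omega\cup\Delta$ if and only if $a>0$ and $3a-b>0$.
\end{lemma}

\begin{proof}
The forms $a$ and $3a-b$ are positive on $v_1$ and $s_1$, and nonnegative on the link of $v_1$.
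Hence they are positive on $\Omega\cup\Delta$.

Conversely, suppose that both forms are positive at $P$.
The link of $v_1$ projects to a complete fan in $\R^3/\R v_1$. So we can write
$P=\alpha v_1+P_0$, where $\alpha\in\R$ and $P_0$ lies in a cone of the link.
If $\alpha>0$, then $P\in\Omega$.

If $P_0\in\cone{n_2,n_3}$, then $\alpha=a>0$. If $P_0\in\cone{n_3,w_1}$, then $\alpha=3a-b>0$.
In the remaining cases $P_0$ lies in a cone of the link that does not contain $n_3$.
By \eqref{link} we then have $\lambda(P_0)\leq0$, and so $\alpha=\lambda(P)-\lambda(P_0)\geq0$.
If $\alpha=0$, then $\lambda(P_0)=0$, and thus $P=P_0\in\cone{s_1,w_1}$.
Since $3a-b>0$, the coefficient of $s_1$ is positive, and $P\in\Delta$.
\end{proof}


\section{Regluing along three boundary divisors}\label{section:gluing}

We regard all varieties in this section as models of the field $K=\C(x_1,x_2,x_3)$.
Valuations of $K$ are assumed to be trivial on $\C$.
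We use the valuative criteria in the following form: an integral scheme of finite type over $\C$
with function field $K$ is separated and proper if and only if every valuation of $K$ has exactly
one center on it (see \cite[Exercise II.4.5]{hartshorne}).

Set $q_i=x_{i+1}+x_ix_{i+2}$. Then $(x_i,q_i,x_{i+2})$ is a system of polynomial coordinates on $\A^3$,
and
\[
V_i=\spec\C\Big[\frac1{x_i},\,\frac{q_i}{x_i},\,\frac{x_{i+2}}{x_i}\Big]
\]
is a standard chart of the corresponding compactification $\A^3\subset\p^3$.
The goal of this section is to replace $D_{v_i}$ with the plane at infinity of this chart.

\begin{thm}\label{construction}
There is a smooth complete model $X$ of $K$ with the following properties.
\begin{enumerate}
\item $X$ contains $\A^3$, $V_1$, $V_2$ and $V_3$ as open subsets.
\item There are closed subsets $F\subset Y\setminus\A^3$ and $F'\subset X$ such that
$Y\setminus F=X\setminus F'$ and $F\cong F'$. The set $F$ is the union of the divisors $D_{v_i}$ and three curves.
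It does not contain the torus fixed point of the cone $\cone{u,s_1,r_1}$.
\item $X\setminus\A^3=S\cup D_1\cup D_2\cup D_3$. Here $S$ is the sum of the strict transforms of the ten
divisors corresponding to $u,s_i,r_i,w_i$, and $D_i$ is the closure of $(1/x_i=0)\subset V_i$.
The divisors $D_1,D_2,D_3$ are pairwise disjoint.
\end{enumerate}
\end{thm}

We first treat $D_{v_1}$ alone. Set
\[
z=\frac{q_1}{x_1}=x_3+\frac{x_2}{x_1},\qquad \chi=\frac{x_2}{x_1x_3},\qquad \chi'=\frac{x_2}{x_1z},
\]
so that
\begin{equation}\label{units}
z/x_3=1+\chi\qquad\text{and}\qquad x_3/z=1-\chi'.
\end{equation}
Let $Y'$ be the model of $K$ given by the same fan $\Sigma$, with torus coordinates $(x_1,x_2,z)$
in place of $(x_1,x_2,x_3)$. We mark its charts and invariant divisors with a prime.
Let $W\subset Y$ and $W'\subset Y'$ be the unions of the charts of the cones containing $v_1$.

The values of $\lambda$ on the rays adjacent to $s_1$ show that $\chi$ is regular at every point of
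$D_{s_1}\setminus D_{v_1}$. They also show that, on this set, $\chi$ is nonzero exactly on the orbits of
$\cone{s_1}$ and $\cone{s_1,w_1}$. The same holds for $\chi'$ on $Y'$. Define
\begin{align*}
F_1&=D_{v_1}\cup\{y\in D_{s_1}\setminus D_{v_1}\mid\chi(y)=-1\},\\
F'_1&=D'_{v_1}\cup\{y\in D'_{s_1}\setminus D'_{v_1}\mid\chi'(y)=1\}.
\end{align*}
These sets are closed in $Y$ and $Y'$, and are contained in $W$ and $W'$, respectively.
Each is the union of a divisor and a curve.
The isomorphism $Y\to Y'$ that pulls $(x_1,x_2,z)$ back to $(x_1,x_2,-x_3)$ maps $F_1$ onto $F_1'$.

\begin{lemma}\label{centers}
A valuation of $K$ has its center on $Y$ in $F_1$ if and only if it has its center on $Y'$ in $F_1'$.
\end{lemma}

\begin{proof}
Let $\nu$ be a valuation, and let $a,b,c,c'$ be the values of $-\nu$ on $x_1,x_2,x_3,z$.
Set $P=(a,b,c)$ and $P'=(a,b,c')$. These vectors have coordinates in the value group of $\nu$.
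Our cones are defined by integral linear inequalities, so they make sense over this ordered group,
and Lemma~\ref{cylinder} holds there with the same proof.

The center of $\nu$ on $Y$ lies in the orbit of the cone whose relative interior contains $P$.
By \eqref{units}, $\nu(1+\chi)>0$ if and only if $c'<c$. So the center lies in $F_1$ if and only if
\begin{equation}\label{condition}
P\in\Omega,\qquad\text{or}\qquad P\in\Delta\ \text{ and }\ c'<c.
\end{equation}
Likewise, the center of $\nu$ on $Y'$ lies in $F_1'$ if and only if
\begin{equation}\label{condition'}
P'\in\Omega,\qquad\text{or}\qquad P'\in\Delta\ \text{ and }\ c<c'.
\end{equation}
If $c=c'$, then these conditions coincide.

Suppose that $c'<c$. From $z-x_3=x_2/x_1$ we get $c=b-a$. Hence $\lambda(P)=0$ and $\lambda(P')>0$.
In particular $P'\notin\Delta$. So \eqref{condition} says that $P\in\Omega\cup\Delta$,
and \eqref{condition'} says that $P'\in\Omega\cup\Delta$.
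By Lemma~\ref{cylinder}, each of these holds if and only if $a>0$ and $3a-b>0$.
The case $c<c'$ is symmetric.
\end{proof}

\begin{lemma}\label{overlap}
The identity of $K$ induces an isomorphism $W\setminus F_1\to W'\setminus F_1'$.
\end{lemma}

\begin{proof}
Let $\theta:Y\dashrightarrow Y'$ be the induced birational map, and let $y\in W\setminus F_1$.
Then $y$ lies in the orbit of a cone $\tau$ of the link of $v_1$.
We show that $\theta$ is defined at $y$, and that $\theta(y)\in W'$.

The charts of $\cone{n_2,n_3}$ and $\cone{n_3,w_1}$ in $Y$ have coordinate rings
\[
\C[x_1^{\pm1},\,x_2,\,x_3]\qquad\text{and}\qquad
\C\big[1/x_1,\ (x_2/x_1^3)^{\pm1},\ x_3/x_1^2\big].
\]
Neither ring changes when $x_3$ is replaced with $z$, since $z=x_3+x_2/x_1$ and
$z/x_1^2=x_3/x_1^2+x_2/x_1^3$. This settles the case in which $\tau$ is a face of one of these two cones.

In all other cases $\tau$ does not contain $n_3$. By \eqref{link}, $\lambda\leq0$ on $\tau$,
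and so $\chi$ is regular at $y$.
If $\tau$ is $\cone{s_1}$ or $\cone{s_1,w_1}$, then $\chi(y)\neq-1$ because $y\notin F_1$.
Otherwise $\lambda$ is negative on a generator of $\tau$, and $\chi(y)=0$.
Therefore $z/x_3=1+\chi$ is a unit at $y$.
Every monomial in $x_1,x_2,z$ is then a unit multiple of the corresponding monomial in $x_1,x_2,x_3$.
So $\theta$ is defined at $y$, and $\theta(y)\in U'_\tau\subset W'$.

Applying Lemma~\ref{centers} to a valuation centered at $y$, we see that $\theta(y)\notin F_1'$.
The same argument, with $x_3=z-x_2/x_1$ and $1-\chi'$, shows that $\theta^{-1}$ is a morphism
from $W'\setminus F_1'$ to $W\setminus F_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{construction}]
Glue $Y\setminus F_1$ to $W'$ by the isomorphism of Lemma~\ref{overlap}.
The result is a smooth integral scheme of finite type
\[
X_1=(Y\setminus F_1)\sqcup F_1'.
\]
By Lemma~\ref{centers}, a valuation of $K$ has a center in exactly one of the two pieces.
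Within that piece the center is unique, because $Y$ and $Y'$ are separated.
Hence $X_1$ is a smooth complete variety.

By cyclic symmetry we obtain closed subsets $F_i\subset Y$ and smooth complete varieties
$X_i=(Y\setminus F_i)\sqcup F_i'$ for $i=1,2,3$.
The set $F_i$ meets only the orbits of $\cone{s_i}$, of $\cone{s_i,w_i}$, and of the cones containing $v_i$.
No cone of $\Sigma$ contains two of the $v_i$, so $F_1,F_2,F_3$ are pairwise disjoint.
Let $F$ be their union.

For $j\neq i$, the set $F_j\subset Y\setminus F_i$ is complete, and hence closed in $X_i$.
So $X_i^0=(Y\setminus F)\sqcup F_i'$ is open in $X_i$.
We glue $X_1^0$, $X_2^0$ and $X_3^0$ along their common open subset $Y\setminus F$, and obtain a smooth scheme
\[
X=(Y\setminus F)\sqcup F_1'\sqcup F_2'\sqcup F_3'.
\]
A valuation has a center in $F_i'$ exactly when its center on $Y$ lies in $F_i$.
As before, it follows that every valuation has exactly one center on $X$. So $X$ is a smooth complete variety.
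Property (2) holds with $F'=F_1'\cup F_2'\cup F_3'$.

The chart of $\cone{v_1,n_2,n_3}$ in $Y'$ is $\spec\C[1/x_1,\,x_2/x_1^2,\,z]$.
It is equal to $V_1$, because $z=q_1/x_1$ and $x_2/x_1^2=z/x_1-x_3/x_1$.
This chart is contained in $\A^3\cup D'_{v_1}$, so it is an open subset of $X_1^0$.
This gives (1), and shows that $D_1=D'_{v_1}$.

Since $\A^3$ is affine, its complement in $X$ has pure codimension $1$.
Its prime divisors are those listed in (3). The $D_i$ are pairwise disjoint because $D_i\subset F_i'$.
\end{proof}


\section{Proof of Theorems~\ref{main} and \ref{many}}\label{section:proof}

Let $X$ be the threefold of Theorem~\ref{construction}.
The affine space $\A^3$ has trivial Picard group and no nonconstant units.
So the Picard group of $X$ is freely generated by the $13$ components of $X\setminus\A^3$.
The positivity of $T_X$ will come from the following vector fields.

\begin{prop}\label{fields}
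The following statements hold, together with their cyclic permutations.
\begin{enumerate}
\item The fields $\partial_1,\partial_2,\partial_3$ are regular on $X$ and vanish along $S$.
\item The field $\partial_2$ vanishes along $D_1$.
\item The fields $\partial_1-x_3\partial_2$ and $\partial_3-x_1\partial_2$ are sections of $T_X(2S-D_1)$
over the open neighborhood $X\setminus(D_2\cup D_3)$ of $D_1$.
\item The functions $1,x_1,x_2,x_3$ are sections of $\cO_X(3S+2D_1+2D_2+2D_3)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $X$ is smooth, it is enough to compute orders along the components of $X\setminus\A^3$.

At the generic point of a component of $S$ we may work on $Y$.
There the torus invariant field $x_i\partial_i$ is regular, and $x_i$ has a pole of order $1$, $2$ or $3$.
Hence $\partial_i=x_i^{-1}(x_i\partial_i)$ vanishes along the component,
and $x_j\partial_i$ has a pole of order at most $2$.

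At the generic point of $D_1$ we use the coordinates $t=1/x_1$, $y=x_2/x_1^2$ and $z$ on $V_1$,
in which $D_1=(t=0)$. We have $x_1=1/t$, $x_2=y/t^2$ and $x_3=z-y/t$, and
\[
\partial_1=-t^2\partial_t-2ty\,\partial_y-y\,\partial_z,\qquad
\partial_2=t^2\partial_y+t\,\partial_z,\qquad
\partial_3=\partial_z.
\]
So these three fields are regular along $D_1$, and $\partial_2$ vanishes there. Moreover,
\[
\partial_1-x_3\partial_2=-t\big(t\,\partial_t+(y+tz)\,\partial_y+z\,\partial_z\big),\qquad
\partial_3-x_1\partial_2=-t\,\partial_y.
\]
The orders along $D_2$ and $D_3$ follow by symmetry.
\end{proof}

Let $C$ be a smooth projective curve, and let $f:C\to X$ be a nonconstant morphism whose image meets $\A^3$.
Then $(1:x_1:x_2:x_3)$ defines a nonconstant morphism $C\to\p^3$.
We denote by $d(f)>0$ the degree of the pullback of $\cO_{\p^3}(1)$.
Theorem~\ref{main} is a consequence of the following estimate.

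\begin{thm}\label{slopes}
For every such $f$, the bundle $f^*T_X$ is ample, and
\[
\mu_{\min}(f^*T_X)\geq \frac{d(f)}{21}.
\]
\end{thm}

\begin{proof}
Let $Q$ be a quotient line bundle of $f^*T_X$. We first show that
\begin{equation}\label{bound}
d(f)\leq 21\deg Q.
\end{equation}
The divisors $f^*S$ and $f^*D_i$ are effective. Let $m$ and $m_i$ be their degrees.
Let $\xi_i\in H^0(C,Q)$ be the image of $\partial_i$.
The fields $\partial_i$ generate $T_X$ over $\A^3$, so the sections $\xi_i$ are not all zero.
They all vanish along $f^*S$ by Proposition~\ref{fields}(1). Hence
\[
0\leq m\leq\deg Q.
\]

If $\xi_2\neq0$, then $m_1\leq\deg Q$ by Proposition~\ref{fields}(2).
Suppose that $\xi_2=0$. Then $\xi_1$ and $\xi_3$ are also the images of the rational vector fields
$\partial_1-x_3\partial_2$ and $\partial_3-x_1\partial_2$.
By Proposition~\ref{fields}(3), at each point of $f^{-1}(D_1)$ their order of vanishing is at least
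the coefficient of that point in $f^*D_1-2f^*S$.
They are regular at all other points, and one of them is nonzero. Therefore $\deg Q\geq m_1-2m$.

In both cases $m_1\leq3\deg Q$. By symmetry, the same bound holds for $m_2$ and $m_3$.
Proposition~\ref{fields}(4) now gives
\[
d(f)\leq 3m+2(m_1+m_2+m_3)\leq21\deg Q,
\]
which is \eqref{bound}.

Let $\zeta$ be the tautological class on the bundle of rank one quotients of $f^*T_X$,
and let $\phi$ be the class of a fiber over $C$.
If $g:C'\to C$ is a finite morphism of smooth curves, then $d(f\circ g)=d(f)\deg g$.
Applying \eqref{bound} to all such compositions, we see that $\zeta-\frac{d(f)}{21}\phi$ is nonnegative
on every curve that dominates $C$. It is positive on the curves contained in fibers.
So the twist of $f^*T_X$ by a $\Q$-divisor of degree $-d(f)/21$ is nef.
Quotients of a nef $\Q$-twisted bundle are nef, and twisting a nef bundle by an ample $\Q$-divisor makes it ample
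(see \cite[Section 6.2]{lazarsfeld}). Both assertions follow.
\end{proof}

\begin{cor}\label{lines}
The threefold $X$ satisfies conditions {\rm(a)}, {\rm(b)} and {\rm(c)} at every point $x\in\A^3$,
and the Seshadri constant of $T_X$ at $x$ is at least $1/21$.
If $\ell\subset X$ is the closure of any affine line of $\A^3$, then
$T_X|_\ell\cong\cO(2)\oplus\cO(1)^{\oplus2}$.
\end{cor}

\begin{proof}
Condition (a) is part of Theorem~\ref{slopes}.
For a rational curve, $f^*T_X$ is an ample bundle of rank $3$ that receives a nonzero map from
$T_{\p^1}\cong\cO(2)$. So its degree is at least $4$, and equality holds only for
$\cO(2)\oplus\cO(1)^{\oplus2}$. This gives (b).
The degree of a curve in $\p^3$ is at least its multiplicity at any point. This gives the bound on the
Seshadri constant, and hence (c).

Let $\ell$ have direction $(a_1,a_2,a_3)$.
If all $a_i$ are nonzero, then the point at infinity of $\ell$ lies in the toric chart of the ray $\cone{u}$.
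This chart is an open subset of both $X$ and the standard $\p^3$.
Otherwise, after a cyclic permutation, we have $a_1\neq0$ and $a_3=0$.
Then $x_3$ is constant on $\ell$, so $\ell$ is also an affine line in the coordinates $(x_1,q_1,x_3)$,
and its point at infinity lies in $V_1$.
In both cases a neighborhood of $\ell$ in $X$ is isomorphic to a neighborhood of a line in $\p^3$.
\end{proof}

\begin{rem}
The affine lines have the smallest anticanonical degree among the rational curves through $x\in\A^3$,
and their tangent directions fill $\p(T_xX)$. One can see directly where Mori's argument stops.
Let $\ell_i$ be the numerical class that has degree $1$ on $D_i$ and degree $0$ on the other boundary divisors.
The line through $x$ with direction $(\varepsilon,1,0)$ has class $\ell_1$ for $\varepsilon\neq0$,
and class $\ell_2$ for $\varepsilon=0$. So the family breaks at $\varepsilon=0$, and
$\ell_1-\ell_2$ is the class of a nonzero effective cycle.
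The same holds for $\ell_2-\ell_3$ and $\ell_3-\ell_1$. Thus repeated breaking returns to the class it started from.
The sum of the three cycles is numerically trivial, as in Hironaka's example \cite[Appendix B]{hartshorne}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{many}]
We use the following local fact. Let $Z$ be a smooth subvariety of a smooth variety $M$, with ideal sheaf $I_Z$.
A section of $I_ZT_M$ lifts to a vector field on the blowup of $Z$.
Hence, for $k\geq1$, the lift of a section of $I_Z^kT_M$ vanishes to order at least $k-1$ along the exceptional divisor.

Let $p\in Y\setminus F\subset X$ be the torus fixed point of the cone $\cone{u,s_1,r_1}$.
Three components of $S$ meet at $p$, so the fields $\partial_i$ vanish to order at least $3$ at $p$.
Blow up $p$, and let $\Pi\cong\p^2$ be the exceptional divisor.
The fields $\partial_i$ vanish to order at least $2$ along $\Pi$.

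Choose a curve in $\Pi$ that is birational to $B$.
Blow up points of the threefold until the strict transform of this curve is smooth,
each time choosing a singular point of the curve. Then blow up the resulting copy of $B$.
Denote the composition of all the blowups by $\pi:X_B\to X$.
Every center after the first lies on the strict transform of $\Pi$.
So the fields $\partial_i$ are regular on $X_B$ and vanish along every exceptional divisor of $\pi$.
The union of these divisors is $\pi^{-1}(p)$.

Let $f:C\to X_B$ be a nonconstant morphism from a smooth projective curve whose image meets $\A^3$.
If $f(C)$ misses $\pi^{-1}(p)$, then $f^*T_{X_B}\cong(\pi\circ f)^*T_X$ is ample by Theorem~\ref{slopes}.
Suppose that $f(o)\in\pi^{-1}(p)$ for some $o\in C$.
Then the fields $\partial_i$ define a generically surjective map $\cO_C^{\oplus3}\to f^*T_{X_B}(-o)$.
Hence $f^*T_{X_B}(-o)$ is nef, and $f^*T_{X_B}$ is ample.

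By Theorem~\ref{construction}(2), $X$ and $Y$ have the same Hodge--Deligne polynomial.
Both are smooth and complete, so their cohomology is pure and their Betti numbers agree.
Since $Y$ is toric, $H^3(X,\Q)=0$.
Blowing up points does not change $H^3$, and blowing up $B$ adds the summand $H^1(B,\Q)(-1)$.
\end{proof}

\begin{thebibliography}{CMSB02}

\bibitem[Ara06]{araujo}
C.~Araujo, \emph{Rational curves of minimal degree and characterizations of projective spaces},
Math. Ann. \textbf{335} (2006), 937--951.

\bibitem[AW01]{aw}
M.~Andreatta and J.~A. Wi\'sniewski, \emph{On manifolds whose tangent bundle contains an ample subbundle},
Invent. Math. \textbf{146} (2001), 209--217.

\bibitem[CMSB02]{cmsb}
K.~Cho, Y.~Miyaoka and N.~I. Shepherd-Barron, \emph{Characterizations of projective space and applications
to complex symplectic manifolds}, Higher dimensional birational geometry (Kyoto, 1997),
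Adv. Stud. Pure Math., vol.~35, 2002, pp.~1--88.

\bibitem[FH09]{fh}
B.~Fu and J.-M. Hwang, \emph{Minimal rational curves on complete toric manifolds}, arXiv:0912.1638.

\bibitem[FM21]{fm}
M.~Fulger and T.~Murayama, \emph{Seshadri constants for vector bundles},
J. Pure Appl. Algebra \textbf{225} (2021), 106559.

\bibitem[Har77]{hartshorne}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52, Springer-Verlag, 1977.

\bibitem[IV12]{iv}
N.~O. Ilten and R.~Vollmert, \emph{Deformations of rational $T$-varieties},
J. Algebraic Geom. \textbf{21} (2012), 531--562.

\bibitem[Kol96]{kollar}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties},
Ergebnisse der Mathematik und ihrer Grenzgebiete, vol.~32, Springer-Verlag, 1996.

\bibitem[Laz04]{lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II},
Ergebnisse der Mathematik und ihrer Grenzgebiete, vol.~49, Springer-Verlag, 2004.

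\bibitem[McK17]{mckernan}
J.~McKernan, \emph{Rational curves on algebraic spaces}, Higher dimensional algebraic geometry,
Adv. Stud. Pure Math., vol.~74, 2017, pp.~313--319.

\bibitem[Mor79]{mori}
S.~Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. (2) \textbf{110} (1979), 593--606.

\bibitem[Oda88]{oda}
T.~Oda, \emph{Convex bodies and algebraic geometry},
Ergebnisse der Mathematik und ihrer Grenzgebiete, vol.~15, Springer-Verlag, 1988.

\bibitem[VP21]{vp}
D.~Villalobos-Paz, \emph{Moishezon spaces and projectivity criteria}, arXiv:2105.14630.

\end{thebibliography}

\end{document}
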